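# Bounded rules can be harder to follow than 2-rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathfrak r_\infty<\mathfrak r_2$ is consistent, solving a problem of Goldstern and Kojman. Thus Shelah's theorem that $\mathfrak r_k=\mathfrak r_2$ for all finite $k\ge2$ does not extend to bounded rules. We also prove it consistent that $\mathfrak r_f<\mathfrak r_\infty$ for every $f$ tending to infinity. Both results come from a dichotomy for subsets of $\omega$ in iterated forcing extensions.

## 1. Introduction

A *rule* is a sequence $(A_n,B_n)_{n<\omega}$ in which the $B_n$, called *blocks*, are pairwise disjoint nonempty finite subsets of $\omega$, and $A_n\subseteq B_n$. A real $X\subseteq\omega$ *follows* the rule if $X\cap B_n=A_n$ for infinitely many $n$. Otherwise it *avoids* the rule.

A rule is a *$k$-rule* if $|B_n|\le k$ for all $n$, and it is *bounded* if it is a $k$-rule for some $k$. For $f:\omega\to\omega\setminus\{0\}$, it is an *$f$-rule* if $|B_n|\le f(n)$ for all $n$. The cardinals $\mathfrak r_k$, $\mathfrak r_\infty$ and $\mathfrak r_f$ are the least sizes of families of $k$-rules, bounded rules and $f$-rules, respectively, such that no real follows every rule in the family.

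### Previous results

The reals following a given rule form a comeager set. If $f\to\infty$, any bounded rule becomes an $f$-rule after finitely many blocks are shrunk. Hence, for such $f$,
$$\aleph_1\le\mathfrak r_f\le\mathfrak r_\infty\le\dots\le\mathfrak r_3\le\mathfrak r_2\le\mathfrak r_1 .$$
The paper of Goldstern and Kojman [5] contains the following results.

* $\mathfrak r_1$ is the reaping number $\mathfrak r$, and $\mathfrak r_k=\mathfrak r_2$ for all finite $k\geq 2$. The latter is due to Shelah.
* $\mathfrak r_2<\mathfrak r_1$ holds in the Laver model.
* $\mathfrak r_\infty\ge\max(\operatorname{cov}(\mathcal M),\operatorname{cov}(\mathcal N))$, where $\mathcal M$ and $\mathcal N$ are the meager and measure zero ideals.
* $\mathfrak r_\infty\ge\min(\mathfrak r_2,\mathfrak d)$. In particular, $\mathfrak r_\infty=\mathfrak r_2$ if $\mathfrak r_2\le\mathfrak d$.

They asked whether $\mathfrak r_\infty<\mathfrak r_2$ is consistent [5, Problem 1.8]. The closely related pair-reaping number was later studied by Minami [8] and by Hrušák, Meza-Alcántara and Minami [6]. To my knowledge, the problem has remained open, and the results above are the best known about $\mathfrak r_\infty$.

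### New results

**Theorem A.** Assume CH. There is a proper, $\omega^\omega$-bounding, $\aleph_2$-c.c. forcing which forces
$$\mathfrak d=\mathfrak r_\infty=\aleph_1<\mathfrak r_2=\mathfrak c=\aleph_2 .$$

**Theorem B.** Assume CH. There is a proper, $\omega^\omega$-bounding, $\aleph_2$-c.c. forcing which forces that $\mathfrak r_\infty=\mathfrak c=\aleph_2$ and that $\mathfrak r_f=\aleph_1$ for every $f\to\infty$. In this extension $\max(\operatorname{cov}(\mathcal M),\operatorname{cov}(\mathcal N),\mathfrak d)<\mathfrak r_\infty$.

Together with the Laver model, these theorems show that each inequality in $\mathfrak r_f\le\mathfrak r_\infty\le\mathfrak r_2\le\mathfrak r_1$ can be strict. Theorem B also shows that both lower bounds for $\mathfrak r_\infty$ from [5] can be strict simultaneously.

Although the cardinals $\mathfrak r_k$ coincide for $k\ge2$, a single forcing extension can distinguish consecutive finite levels.

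**Theorem C.** For every finite $k\ge1$ there is a proper, $\omega^\omega$-bounding forcing which adds a real following all ground model $k$-rules, but no real following all ground model $(k+1)$-rules.

We use forcings $\mathbb Q_k$ for $1\le k\le\omega$. The forcing $\mathbb Q_1$ is the splitting tree forcing of Shelah and Spinas (see [7, 9, 10]), and Section 2 extends its known fusion properties to all $k$. The main new ingredients are Proposition 5 and Theorem 8. The limit step of Theorem 8 is in the spirit of the ultrafilter preservation arguments of [3, 4], although our forcings add splitting reals and so preserve no nonprincipal ultrafilter on $\omega$.

### Notation

We identify subsets of $\omega$ with elements of $2^\omega$. Stronger forcing conditions are smaller.

A *block sequence* is a sequence $\vec B=(B_n)_{n<\omega}$ of nonempty finite subsets of $\omega$ with $\max B_n<\min B_{n+1}$. A set $X$ *pierces* $\vec B$ if it meets every $B_n$. In that case $X$ avoids the rule $(\emptyset,B_n)_n$.

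For a nondecreasing $g\in\omega^\omega$, we call $\vec B$ *$g$-sparse* if
$$\min B_0\ge g(0)\quad\text{and}\quad \min B_{n+1}\ge g(\max B_n+1)\ \text{ for all }n.$$
An infinite set is $g$-sparse if the increasing sequence of its singletons is. Every block sequence has a $g$-sparse subsequence. Choosing one point from each block of a $g$-sparse sequence gives a $g$-sparse set.

## 2. The forcings

A *pattern* is a finite partial function $t$ from $\omega$ to $2$, and $[t]=\{x\in2^\omega:t\subseteq x\}$. It is a *$j$-pattern* if $|t|\le j$. It is *above $N$* if $\operatorname{dom}t\subseteq[N,\infty)$. The empty pattern is above every $N$.

Fix $1\le k\le\omega$. Put $k_n=k$ if $k$ is finite, and $k_n=n$ if $k=\omega$.

**Definition.** $\mathbb Q_k$ consists of the nonempty closed sets $C\subseteq2^\omega$ with the following property. For every $s\in2^{<\omega}$ with $C\cap[s]\neq\emptyset$ and every finite $j\le k$, there is $N$ such that
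$$C\cap[s]\cap[t]\ne\emptyset\quad\text{for every $j$-pattern $t$ above $N$.}$$
The order is inclusion.

Nonempty relatively clopen subsets of conditions are conditions, and so are finite unions of conditions. Moreover:

$(*)$ If $D=D_1\cup\dots\cup D_l$ with each $D_i\in\mathbb Q_k$, then $\{D_1,\dots,D_l\}$ is predense below $D$.

Indeed, if $E\le D$, then one of the finitely many closed sets $E\cap D_i$ has nonempty interior in $E$.

Let $\dot x$ name the union of all $s\in2^{<\omega}$ such that some member of the generic filter is contained in $[s]$. If $W$ is clopen and $C\subseteq W$, then $C\Vdash\dot x\in W$.

**Lemma 1.** For every finite $j\le k$, the real $\dot x$ is forced to follow all ground model $j$-rules.

*Proof.* Given a $j$-rule, let $t_n:B_n\to2$ be the characteristic function of $A_n$. For each $N$, almost all $t_n$ are above $N$. So for every condition $C$ and almost all $n$, the set $C\cap[t_n]$ is a condition. It forces $\dot x\cap B_n=A_n$. ∎

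For $C\in\mathbb Q_k$ put $C{\restriction}n=\{x{\restriction}n:x\in C\}$. Let $h_C(n)$ be the least $N\ge n$ such that $C\cap[s]\cap[t]\neq\emptyset$ for all $s\in C{\restriction}n$ and all $k_n$-patterns $t$ above $N$. Define
$$D\le_nC\iff D\subseteq C,\text{ and } D{\restriction}i=C{\restriction}i\text{ and }h_D(i)=h_C(i)\text{ for all }i<n.$$
These relations form a decreasing sequence of partial orders, and $\le_0$ is $\le$.

An *$n$-test for $C$* is a set $[s]\cap[t]$ where, for some $i<n$, we have $s\in C{\restriction}i$ and $t$ is a $k_i$-pattern above $h_C(i)$. For $D\le C$, we have $D\le_nC$ exactly when $D$ meets every $n$-test for $C$.

**Lemma 2.**

1. If $C_{n+1}\le_nC_n$ for all $n\ge n_0$, then $C=\bigcap_{n\ge n_0}C_n$ is a condition, and $C\le_nC_n$ for all $n\ge n_0$.
2. If $\mathcal D$ is dense below $C$ and $n<\omega$, then some $D\le_nC$ is a finite union of members of $\mathcal D$.

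*Proof.* (1) By compactness, $C$ is nonempty and meets every $n$-test for $C_n$, for each $n\ge n_0$. Suppose that $C\cap[s]\ne\emptyset$ and that $j\le k$ is finite. Extending $s$ along a point of $C$, we may assume $k_{|s|}\ge j$. Take $n>\max(n_0,|s|)$. Then $C\cap[s]$ meets $[t]$ for every $j$-pattern $t$ above $h_{C_n}(|s|)$. So $C$ is a condition, and the remaining assertion follows from the description by tests.

(2) We prove the following by induction on finite $j\le k$.

> For every $E\le C$ there is a finite union $E^*\subseteq E$ of members of $\mathcal D$ such that $E^*\cap[t]\ne\emptyset$ for every $j$-pattern $t$ with $E\cap[t]\neq\emptyset$.

For $j=0$, take any member of $\mathcal D$ below $E$.

For $j>0$, choose $E_0\le E$ in $\mathcal D$, and choose $N$ such that $E_0$ meets $[t]$ for all $j$-patterns $t$ above $N$. There are finitely many one-point patterns $v$ with $\operatorname{dom}v\subseteq N$ and $E\cap[v]\neq\emptyset$. For each of them, apply the induction hypothesis to $E\cap[v]$ to obtain $E_v$. Put $E^*=E_0\cup\bigcup_vE_v$. If a $j$-pattern $t$ with $E\cap[t]\ne\emptyset$ is not above $N$, then it contains such a $v$. Since $E_v\subseteq[v]$ and $E_v$ meets $[t\setminus v]$, it meets $[t]$. This completes the induction.

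Now apply the statement with $j=k_n$ to each $C\cap[s]$, for $s\in C{\restriction}n$. The union of the resulting sets meets every $n$-test for $C$. ∎

By Lemma 2 and $(*)$, the forcing $\mathbb Q_k$ satisfies Axiom A with finite predense sets. It is therefore proper and $\omega^\omega$-bounding.

**Lemma 3.** If $C\Vdash\dot X\subseteq\omega$, there are $D\le C$ and clopen sets $W_m\subseteq 2^\omega$ such that
$$D\Vdash\forall m\ (m\in\dot X\leftrightarrow\dot x\in W_m).$$

*Proof.* By Lemma 2(1), it suffices to handle a single $m$ by a $\le_n$-extension, for an arbitrary $n$.

Lemma 2(2) gives $E=E^0\cup E^1\le_nC$, where $E^e$ is a finite, possibly empty, union of conditions forcing $\dot X(m)=e$. By $(*)$, every condition contained in $E^e$ forces $\dot X(m)=e$. Hence the closed set $Z=E^0\cap E^1$ contains no condition. It follows that every condition has a nonempty relatively clopen subset disjoint from $Z$.

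By Lemma 2(2) again, there is $E'\le_nE$ disjoint from $Z$. The compact sets $E'\cap E^1$ and $E'\cap E^0$ are disjoint. Let $W_m$ be a clopen set containing the first and missing the second. Then $E'$ forces $m\in\dot X\leftrightarrow\dot x\in W_m$. ∎

## 3. A dichotomy for one step

A set $O\subseteq2^\omega$ is *determined below $d$* if membership of $x$ in $O$ depends only on $x{\restriction}d$.

**Lemma 4.** Let $C\in\mathbb Q_k$ and $d_0<d_1<\cdots$. Let $e_n<\omega$ be such that, for each finite $j\le k$, we have $e_n\ge j$ for almost all $n$. Let $O_n$ be determined below $d_{n+1}$. Suppose that for all $n$, all $s\in2^{d_n}$ and all $e_n$-patterns $t$,
$$C\cap[s]\cap[t]\neq\emptyset\ \Longrightarrow\ C\cap[s]\cap[t]\cap O_n\ne\emptyset.\tag{1}$$
Then $D=C\cap\bigcap_nO_n$ belongs to $\mathbb Q_k$.

*Proof.* Suppose that $s\in2^{d_n}$, that $|t|\le e_i$ for all $i\ge n$, and that $x_n\in C\cap[s]\cap[t]$. Using (1), choose recursively
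$$x_{i+1}\in C\cap[x_i{\restriction}d_i]\cap[t]\cap O_i\qquad(i\ge n).$$
These points converge to a point $x$ with $x{\restriction}d_i=x_i{\restriction}d_i$ for all $i\geq n$. Since $O_i$ is determined below $d_{i+1}$, we get
$$x\in C\cap[s]\cap[t]\cap\bigcap_{i\ge n}O_i.\tag{2}$$
Taking $n=0$ and $t=\emptyset$ shows that the closed set $D$ is nonempty.

Now let $D\cap[s]\ne\emptyset$ and let $j\le k$ be finite. Extending $s$ along a point of $D$, we may assume that $s\in2^{d_n}$, where $e_i\ge j$ for all $i\ge n$. Then $[s]\subseteq O_i$ for all $i<n$. By (2), for every $j$-pattern $t$, the set $D\cap[s]$ meets $[t]$ whenever $C\cap[s]$ does. Since $C$ is a condition, so is $D$. ∎

A *$k$-grouping* is a partition of $\omega$ into consecutive nonempty finite intervals $I_0,I_1,\dots$ such that

* $|I_n|=k+1$ for all $n$, if $k$ is finite;
* $|I_n|\to\infty$, if $k=\omega$.

A *P-ideal* is a proper ideal on $\omega$ containing the finite sets, such that any countably many of its members are almost contained in a single member.

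**Proposition 5.** Let $\mathcal I$ be a P-ideal, and let $C\in\mathbb Q_k$ force $\dot X\subseteq\omega$. There is a nondecreasing $g\in\omega^\omega$ for which one of the following holds.

**(a)** There is a set $A$ with $\omega\setminus A\in\mathcal I$ such that, for every $g$-sparse $H\subseteq A$, some $D\le C$ forces $\dot X\cap H=\emptyset$.

**(b)** There is a set $S\notin\mathcal I$ such that, for every $g$-sparse $\{m_0<m_1<\cdots\}\subseteq S$ and every $k$-grouping $(I_n)$, some $D\le C$ forces that $\dot X$ meets $\{m_i:i\in I_n\}$ for every $n$.

*Proof.* By Lemma 3 we may assume that $C$ forces $m\in\dot X\leftrightarrow\dot x\in W_m$ for all $m$, where the $W_m$ are clopen. For $s\in2^{<\omega}$ and finite $j\le k$, let
$$S_{s,j}=\{m:\ \emptyset\neq C\cap[s]\cap[t]\subseteq W_m\text{ for some $j$-pattern }t\}.$$
Given a set $\{m_0<m_1<\cdots\}$, we write $a_0=0$ and $a_{i+1}=m_i+1$. Thus $a_i\le m_i<a_{i+1}$, and the set is $g$-sparse exactly when $m_i\ge g(a_i)$ for all $i$.

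**Case 1: every $S_{s,j}$ belongs to $\mathcal I$.**

Choose $A$ with $\omega\setminus A\in\mathcal I$ such that every $A\cap S_{s,j}$ is finite. Choose a strictly increasing $\nu\in\omega^\omega$ such that $W_m$ is determined below $\nu(m+1)$. Choose a nondecreasing $g$ such that
$$A\cap S_{s,k_a}\subseteq g(a)\quad\text{for all }a<\omega\text{ and }s\in2^{\nu(a)}.$$

Let $H=\{m_0<m_1<\cdots\}\subseteq A$ be $g$-sparse. Put
$$d_n=\nu(a_n),\qquad e_n=k_{a_n},\qquad O_n=2^\omega\setminus W_{m_n}.$$
Then $O_n$ is determined below $d_{n+1}$. Since $m_n\in A$ and $m_n\ge g(a_n)$, we have $m_n\notin S_{s,e_n}$ for every $s\in2^{d_n}$. This is exactly (1). By Lemma 4, $C\cap\bigcap_nO_n$ is a condition, and it forces $\dot X\cap H=\emptyset$. So (a) holds.

**Case 2: some $S_{s_0,j}$ does not belong to $\mathcal I$.**

For each $m\in S_{s_0,j}$ fix a witnessing $j$-pattern $t_m$. Let $\rho$ be a pattern of maximal size such that
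$$S'=\{m\in S_{s_0,j}:\rho\subseteq t_m\}\notin\mathcal I .$$
Such a pattern exists because the empty pattern qualifies and no pattern of size greater than $j$ does. For $m\in S'$ put $u_m=t_m\setminus\rho$.

By maximality, $\{m\in S':b\in\operatorname{dom}u_m\}\in\mathcal I$ for every $b<\omega$. Remove from $S'$ a member of $\mathcal I$ that almost contains all these sets. This leaves a set $S\notin\mathcal I$ such that, for every $N$, the pattern $u_m$ is above $N$ for almost all $m\in S$.

The set $C'=C\cap[s_0]\cap[\rho]$ is nonempty, so it is a condition, and
$$C'\cap[u_m]\subseteq W_m\qquad(m\in S).\tag{3}$$
Write $h=h_{C'}$. Define $\nu,\lambda\in\omega^\omega$ recursively, starting with $\nu(0)=j$. Given $\nu(a)$, choose $\lambda(a)>\nu(a)$ so that $\operatorname{dom}u_a\subseteq\lambda(a)$ if $a\in S$, and put $\nu(a+1)=h(\lambda(a))$. Then $\nu$ is strictly increasing. Choose a nondecreasing $g$ such that $u_m$ is above $h(\nu(a))$ whenever $m\in S$ and $m\ge g(a)$.

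Let $\{m_0<m_1<\cdots\}\subseteq S$ be $g$-sparse. Put $N_i=\nu(a_i)$ and $L_i=\lambda(m_i)$. Then
$$j\le N_i<L_i\le h(L_i)=N_{i+1},\qquad\operatorname{dom}u_{m_i}\subseteq[h(N_i),L_i).\tag{4}$$
Given a $k$-grouping $(I_n)$, put
$$d_n=N_{\min I_n},\qquad e_n=\min(|I_n|-1,\ k_{d_n}),\qquad O_n=\bigcup_{i\in I_n}[u_{m_i}].$$
If $k$ is finite then $e_n=k$, and otherwise $e_n\to\infty$. By (4), $O_n$ is determined below $d_{n+1}$.

We verify (1) for $C'$. Let $s\in2^{d_n}$, let $t$ be an $e_n$-pattern, and let $x\in C'\cap[s]\cap[t]$. Since $|t|<|I_n|$, there is $i\in I_n$ with
$$\operatorname{dom}t\cap[N_i,N_{i+1})=\emptyset .$$
The pattern $u_{m_i}$ has size at most $j\le k_{N_i}$ and is above $h(N_i)$. So there is
$$y\in C'\cap[x{\restriction}N_i]\cap[u_{m_i}].$$
The pattern $t^+=t{\restriction}[N_{i+1},\infty)$ has size at most $k_{d_n}\le k_{L_i}$ and is above $h(L_i)$. So there is
$$z\in C'\cap[y{\restriction}L_i]\cap[t^+].$$
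The point $z$ extends $x{\restriction}N_i$, and hence extends $s$ and $t{\restriction}N_i$. It also extends $u_{m_i}$ and $t^+$. Thus $z\in C'\cap[s]\cap[t]\cap O_n$, which proves (1).

By Lemma 4, $D=C'\cap\bigcap_nO_n$ is a condition. By (3), $D\subseteq\bigcup_{i\in I_n}W_{m_i}$ for every $n$. So (b) holds. ∎

**Proof of Theorem C.** Force with $\mathbb Q_k$. By Lemma 1, the generic real follows all ground model $k$-rules. Given a condition $C$ and a name $\dot X$ for a real, apply Proposition 5 to the ideal of finite sets. In case (a), an extension of $C$ forces that $\dot X$ avoids the $1$-rule $(\{m\},\{m\})_{m\in H}$ for some infinite ground model set $H$. In case (b), an extension of $C$ forces that $\dot X$ pierces a ground model sequence of blocks of size $k+1$. In either case it forces that $\dot X$ avoids a ground model $(k+1)$-rule. ∎

## 4. The iteration

Keep $k$ fixed. Let $(\mathbb P_\alpha)_{\alpha\le\omega_2}$ be the countable support iteration of $\mathbb Q_k$ over $V$, and let $G_\alpha$ denote the $\mathbb P_\alpha$-generic filter. We use the following standard consequences of Shelah's iteration theorems (see [1]).

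**(I1)** Each $\mathbb P_\alpha$ is proper and $\omega^\omega$-bounding. In particular, every countable subset of $V$ in $V[G_\alpha]$ is contained in a set that is countable in $V$.

**(I2)** If CH holds in $V$, then $\mathbb P_{\omega_2}$ is $\aleph_2$-c.c. and forces $\mathfrak c\le\aleph_2$. Every set of at most $\aleph_1$ reals of $V[G_{\omega_2}]$ is contained in some $V[G_\alpha]$ with $\alpha<\omega_2$.

For $p,q\in\mathbb P_\delta$ and finite $F\subseteq\delta$, write $q\le_{F,n}p$ if $q\le p$ and $q{\restriction}\beta\Vdash q(\beta)\le_np(\beta)$ for every $\beta\in F$. This relation is transitive. We also use the usual fusion lemma [2, §7].

**(I3)** Suppose that $p_{n+1}\le_{F_n,n}p_n$ for all $n$, that the finite sets $F_n$ increase, and that $\bigcup_nF_n\supseteq\bigcup_n\operatorname{supp}p_n$. Then the $p_n$ have a common extension.

The common extension is obtained by taking names for $\bigcap_np_n(\beta)$, using Lemma 2(1) and induction on $\beta$.

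The next two lemmas are also of a standard kind. We prove them in the form we need.

**Lemma 6.** Let $\alpha<\delta$, let $p\in\mathbb P_\delta$, and let $u_1,\dots,u_l\le p$. Suppose that $r\le p{\restriction}\alpha$ in $\mathbb P_\alpha$ and that $\{u_i{\restriction}\alpha:1\le i\le l\}$ is predense below $r$. Then there is $q\le p$ with $q{\restriction}\alpha=r$ such that $\{u_1,\dots,u_l\}$ is predense below $q$.

*Proof.* Below $r$, let $\dot\imath$ be a $\mathbb P_\alpha$-name for the least $i$ with $u_i{\restriction}\alpha\in G_\alpha$. Put $q{\restriction}\alpha=r$. For $\beta\ge\alpha$ in the countable set $\bigcup_i\operatorname{supp}u_i$, let $q(\beta)$ name $u_{\dot\imath}(\beta)$. Let $q$ be trivial elsewhere.

Densely many $r'\le r$ force $\dot\imath=i$ and extend $u_i{\restriction}\alpha$, for some $i$. For each such $r'$ we have $r'^\frown q{\restriction}[\alpha,\delta)\le u_i\le p$. Both conclusions follow. ∎

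**Lemma 7.** Let $p\in\mathbb P_\delta$, let $F\subseteq\delta$ be finite, let $n<\omega$, and let $\mathcal D$ be dense below $p$. There is $q\le_{F,n}p$ below which some finite subset of $\mathcal D$ is predense.

*Proof.* We may assume that all members of $\mathcal D$ extend $p$. We argue by induction on $\delta$. The case $\delta=0$ is trivial.

If $\delta$ is a limit, choose $\alpha<\delta$ with $F\subseteq\alpha$. The set $\{u{\restriction}\alpha:u\in\mathcal D\}$ is dense below $p{\restriction}\alpha$. Apply the induction hypothesis to it, and then apply Lemma 6.

Suppose that $\delta=\alpha+1$. If $p{\restriction}\alpha\in G_\alpha$, then
$$\{u(\alpha)^{G_\alpha}:u\in\mathcal D,\ u{\restriction}\alpha\in G_\alpha\}$$
is dense below $p(\alpha)^{G_\alpha}$. By Lemma 2(2), there are $\mathbb P_\alpha$-names $\dot H$ and $\dot D$ such that $p{\restriction}\alpha$ forces:

* $\dot H$ is a finite subset of $\mathcal D$, and $u{\restriction}\alpha\in G_\alpha$ for all $u\in\dot H$;
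* $\dot D=\bigcup_{u\in\dot H}u(\alpha)\le_np(\alpha)$.

The induction hypothesis gives $r\le_{F\cap\alpha,n}p{\restriction}\alpha$ that allows only finitely many values for $\dot H$. Put $q=r^\frown\dot D$. Then $q\le_{F,n}p$, and by $(*)$ the union of these values is predense below $q$. ∎

## 5. The preservation theorem

Fix in $V$ a Ramsey ultrafilter $\mathcal U$. Such ultrafilters exist under CH. We use two properties of $\mathcal U$ in $V$.

**(U1)** For any countably many members of $\mathcal U$, some member of $\mathcal U$ is almost contained in all of them.

**(U2)** For every nondecreasing $g$, every member of $\mathcal U$ has a $g$-sparse subset in $\mathcal U$.

Property (U1) says that $\mathcal U$ is a P-point. For (U2), colour a pair $a<b$ according to whether $b\ge g(a+1)$. On an infinite homogeneous set this inequality must always hold. Take a homogeneous subset in $\mathcal U$ and discard its elements below $g(0)$.

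Let $X\subseteq\omega$ belong to a forcing extension of $V$. Call $X$ **small** if it is disjoint from some member of $\mathcal U$. The meaning of **large** depends on $k$.

* If $k$ is finite, $X$ is large if it pierces a block sequence $\vec B\in V$ with $\sup_n|B_n|<\infty$.
* If $k=\omega$, $X$ is large if for all $f,g\in\omega^\omega\cap V$ with $f\to\infty$ and $g$ nondecreasing, $X$ pierces a $g$-sparse block sequence $\vec B\in V$ such that $|B_n|\le f(n)$ for almost all $n$.

Both notions are absolute between extensions of $V$ that contain $X$. Supersets of large sets are large, and infinite sets in $V$ are large.

**Theorem 8.** For every $\delta\le\omega_2$, the forcing $\mathbb P_\delta$ forces that every subset of $\omega$ is small or large.

*Proof.* We argue by induction on $\delta$. For $\delta=0$, a set that is not small belongs to $\mathcal U$, so it is infinite and hence large.

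**Successor step.** Let $\delta=\alpha+1$, and work in $V[G_\alpha]$. The small sets form a P-ideal $\mathcal I$. Indeed, given countably many small sets, choose witnesses in $\mathcal U$, cover these by a countable subfamily of $\mathcal U$ in $V$ using (I1), and apply (U1).

Suppose that $C\in\mathbb Q_k$ forces that $\dot X$ is neither small nor large. If $k=\omega$, strengthen $C$ so that it forces a particular pair $f,g_0\in V$ to witness that $\dot X$ is not large.

Apply Proposition 5 to $\mathcal I$, $C$ and $\dot X$. Its conclusion persists when $g$ is increased. By (I1) we may therefore assume that $g\in V$, and also that $g\ge g_0$ if $k=\omega$.

If (a) holds, then $A$ contains a member of $\mathcal U$. By (U2) it contains a $g$-sparse $H\in\mathcal U$. Some extension of $C$ forces $\dot X\cap H=\emptyset$, a contradiction.

So (b) holds. The set $S$ is not small, and by the induction hypothesis it is large. We choose in $V$ a $k$-grouping $(I_n)$ and a $g$-sparse block sequence $(B_i)$ pierced by $S$, as follows.

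* If $k$ is finite, take the unique $k$-grouping. Let $(B_i)\in V$ be a $g$-sparse subsequence of a sequence witnessing that $S$ is large. Say $|B_i|\le l$ for all $i$.
* If $k=\omega$, put $c_n=\max(1,\lfloor\sqrt{f(n)}\rfloor)$, and take the grouping with $|I_n|=c_n$. Define $f'(i)=c_n$ for $i\in I_n$. Then $f'\in V$ and $f'\to\infty$. Hence $S$ pierces a $g$-sparse $(B_i)\in V$ with $|B_i|\le f'(i)$ for almost all $i$.

Put $B'_n=\bigcup_{i\in I_n}B_i$. The block sequence $(B'_n)$ belongs to $V$ and is $g$-sparse. If $k$ is finite, then $|B'_n|\le(k+1)l$ for all $n$. If $k=\omega$, then $|B'_n|\le c_n^2\le f(n)$ for almost all $n$.

The points $m_i=\min(S\cap B_i)$ form a $g$-sparse subset of $S$ in $V[G_\alpha]$. By (b), some $D\le C$ forces that $\dot X$ pierces $(B'_n)$. This contradicts the choice of $C$.

**Limit step.** Let $\delta$ be a limit ordinal, and work in $V$. Suppose that $p\in\mathbb P_\delta$ forces that $\dot X\subseteq\omega$ is not large. We find an extension of $p$ that forces $\dot X$ to be small.

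*Claim.* For every $r\le p$, every finite $F\subseteq\delta$ and every $n<\omega$, there is $A\in\mathcal U$ such that for each $m\in A$ some $q\le_{F,n}r$ forces $m\notin\dot X$.

*Proof of the claim.* Choose $\alpha<\delta$ with $F\subseteq\alpha$. Let
$$\mathcal E_m=\{u\in\mathbb P_\delta:u\le r\text{ and }u\Vdash m\notin\dot X\},$$
and let $\dot S$ be a $\mathbb P_\alpha$-name for
$$\{m:\text{there is no }u\in\mathcal E_m\text{ with }u{\restriction}\alpha\in G_\alpha\}.$$
If $r\in G_\delta$ and $m\notin\dot X^{G_\delta}$, then $G_\delta$ meets $\mathcal E_m$. Hence $r\Vdash\dot S\subseteq\dot X$, and so $r$ forces that $\dot S$ is not large.

Largeness is absolute, and every extension of $r{\restriction}\alpha$ in $\mathbb P_\alpha$ is compatible with $r$. So $r{\restriction}\alpha$ already forces that $\dot S$ is not large. By the induction hypothesis, it forces that $\dot S$ is small.

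Apply Lemma 7 to the conditions that force $\dot S$ to miss a specific member of $\mathcal U$, and intersect the finitely many members obtained. This gives $r_0\le_{F,n}r{\restriction}\alpha$ and $A\in\mathcal U$ such that $r_0\Vdash\dot S\cap A=\emptyset$.

Let $m\in A$. Since $r_0\Vdash m\notin\dot S$, the conditions of $\mathbb P_\alpha$ that extend $u{\restriction}\alpha$ for some $u\in\mathcal E_m$ are dense below $r_0$. By Lemma 7 there are $r_1\le_{F,n}r_0$ and $u_1,\dots,u_l\in\mathcal E_m$ whose restrictions to $\alpha$ are predense below $r_1$. Lemma 6 gives $q\le r$ with $q{\restriction}\alpha=r_1$, below which $\{u_1,\dots,u_l\}$ is predense. Then $q\Vdash m\notin\dot X$. Since $F\subseteq\alpha$, we have $q\le_{F,n}r$. This proves the claim.

We now build a tree $T$ of finite strictly increasing sequences of natural numbers. For each $\sigma\in T$ we define a condition $p_\sigma\le p$, a finite set $F_\sigma\subseteq\delta$, and a set $A_\sigma\in\mathcal U$. Start with $\emptyset\in T$ and $p_\emptyset=p$. Given $p_\sigma$, proceed as follows.

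1. Fix an enumeration of $\operatorname{supp}p_\sigma$ of length at most $\omega$. Let $F_\sigma$ consist of the first $|\sigma|$ elements of each of the enumerations of $\operatorname{supp}p_\tau$, for $\tau\subseteq\sigma$. If an enumeration is shorter, take all its elements.
2. Let $A_\sigma$ be given by the claim for $p_\sigma$, $F_\sigma$ and $|\sigma|$.
3. For each $m\in A_\sigma$ greater than all entries of $\sigma$, put $\sigma^\frown m$ into $T$, and choose $p_{\sigma^\frown m}\le_{F_\sigma,|\sigma|}p_\sigma$ forcing $m\notin\dot X$.

By (U1), some $A\in\mathcal U$ is almost contained in every $A_\sigma$. For each $a$, only finitely many $\sigma\in T$ have all entries below $a$. So there is a nondecreasing $g$ such that $A\setminus g(a)\subseteq A_\sigma$ for all $a$ and all such $\sigma$. By (U2), choose a $g$-sparse set $H=\{m_0<m_1<\cdots\}\subseteq A$ in $\mathcal U$.

By induction on $n$, the sequence $\sigma_n=(m_0,\dots,m_{n-1})$ belongs to $T$ and $m_n\in A_{\sigma_n}$. The conditions $p_{\sigma_n}$ and the sets $F_{\sigma_n}$ satisfy the hypotheses of (I3). A common extension of the $p_{\sigma_n}$ forces $\dot X\cap H=\emptyset$, and so it forces that $\dot X$ is small. ∎

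## 6. Proofs of Theorems A and B

Assume CH in $V$. For every $k$, the forcing $\mathbb P_{\omega_2}$ is proper, $\omega^\omega$-bounding and $\aleph_2$-c.c. It preserves cardinals and forces $\mathfrak d=\aleph_1$ and $\mathfrak c\le\aleph_2$. Note that a set disjoint from $H\in\mathcal U$ avoids the ground model $1$-rule $(\{m\},\{m\})_{m\in H}$.

**Proof of Theorem A.** Take $k=2$ and work in $V[G_{\omega_2}]$. By (I2), any family of at most $\aleph_1$ many $2$-rules is contained in some $V[G_\alpha]$ with $\alpha<\omega_2$. By Lemma 1, the next generic real follows all of them. Hence $\mathfrak r_2=\mathfrak c=\aleph_2$.

By Theorem 8, every real is small or large. A small real avoids a $1$-rule from $V$. A large real pierces a block sequence $\vec B\in V$ whose blocks have bounded size, so it avoids the bounded rule $(\emptyset,B_n)_n\in V$. Thus no real follows all of the $\aleph_1$ many bounded rules in $V$. Therefore $\mathfrak r_\infty=\aleph_1$. ∎

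**Proof of Theorem B.** Take $k=\omega$ and work in $V[G_{\omega_2}]$. As above, (I2) and Lemma 1 give $\mathfrak r_\infty=\mathfrak c=\aleph_2$.

Let $f:\omega\to\omega\setminus\{0\}$ tend to infinity. By (I1), there is a strictly increasing $b\in\omega^\omega\cap V$ such that $f(n)\ge j$ whenever $n\ge b(j)$. Put
$$f_0(n)=\max\bigl(\{0\}\cup\{j:b(j)\le n\}\bigr).$$
Then $f_0\in V$, $f_0\le f$ and $f_0\to\infty$.

A large real pierces a block sequence $\vec B\in V$ with $|B_n|\le f_0(n)$ for almost all $n$. Shrink the finitely many exceptional blocks to singletons. Then $(\emptyset,B_n)_n$ is an $f$-rule that belongs to $V$, and the real avoids it. A small real avoids a $1$-rule from $V$, which is also an $f$-rule. By Theorem 8, the $f$-rules that belong to $V$ witness $\mathfrak r_f=\aleph_1$.

Finally, $\operatorname{cov}(\mathcal M)\le\mathfrak d=\aleph_1$. For $f(n)=\lfloor\log_2(n+2)\rfloor$ we have $\sum_n2^{-f(n)}=\infty$. As observed in [5], the reals avoiding any given $f$-rule then have measure zero, by the second Borel–Cantelli lemma. Hence $\operatorname{cov}(\mathcal N)\le\mathfrak r_f=\aleph_1$. ∎
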